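\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\title{Square Turning Maps and their Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\half{\tfrac12}

\begin{document}
\maketitle

\begin{abstract}
Schwartz's alternating grid system is compactified by a family of
$4$-dimensional polytope exchange transformations. We write these maps
as words in four piecewise reflections, and we give a renormalization
scheme for the group the reflections generate. The scheme determines all
the periodic tiles of the group, at every irrational parameter. Each
tile is the intersection of two concentric cubes whose side lengths come
from the Euclidean algorithm. This proves Schwartz's conjecture on
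tilings with $E_4$ symmetry. We also show that the Hausdorff dimension
of the limit set is at least $3$ and is a $PGL_2(\Z)$-invariant function
of the parameter. The renormalization is a Legendre transform, and the
proofs use no computer calculations.
\end{abstract}

\section{Introduction}

\subsection{Background}

A {\it polytope exchange transformation\/} (PET) cuts a polytope into
finitely many pieces and reassembles them by translations. The main tool
for understanding such maps is renormalization. In dimension $1$ there
is Rauzy induction [{\bf R}]. In dimension $2$ there are self-similar
examples such as [{\bf AKT}], and a few renormalizable families
[{\bf H}], [{\bf S2}], [{\bf Y}]. In higher dimensions, once one leaves
toral translations, little is known. Schwartz [{\bf S4}] renormalized a
single $3$-dimensional PET by a large computation, and in [{\bf S3}] he
singled out the search for renormalizable families in higher dimensions.

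This paper treats the $4$-dimensional family from [{\bf S1}]. Take two
square grids in $\C$, with sides parallel to the axes and of lengths $a$
and $b$. We always assume that $a/b$ is irrational. Let $R_a$ and $R_b$
give each square of the respective grid a quarter turn. The
{\it alternating grid system\/} is the map $A=(R_bR_a)^2$. Schwartz
showed that $A$ is the restriction, to an invariant leaf, of a
$4$-dimensional PET $\widehat A$. Changing the relative position of the
grids changes the leaf. In [{\bf S2}] he renormalized a $2$-dimensional
invariant slice of $\widehat A$, with computer assistance, and found
that the periodic tiles in this slice are squares and semi-regular
octagons.

The $4$-dimensional picture is less regular. The fixed set of
$\widehat A$ is invariant under a Weyl group of order $192$, but some of
the other periodic islands are not. The {\it $E_4$ Conjecture\/}
[{\bf S1}, Conjecture 1.9] asserts that $\widehat A$ nevertheless
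preserves an almost everywhere defined tiling by polytopes with this
symmetry, and that on each leaf this tiling refines the periodic islands
of $A$. Schwartz proved the part concerning the fixed set. He also
proposed, on experimental grounds, that the tiling should come from a
pseudogroup of reflections [{\bf S1}, \S 8.2].

We carry out this proposal, with a different set of generators from
his, and we find all the tiles.

\subsection{Four Reflections}

Let $\Phi_1 \subset \R^4$ consist of the standard basis vectors and
their negatives. Let $\Phi_2$ and $\Phi_3$ consist of the vectors
$\half(\pm1,\pm1,\pm1,\pm1)$ with an even and an odd number of minus
signs respectively. We call these three sets {\it frames\/}. Each has
four orthogonal {\it axes\/}. Let $W$ be the group generated by the
coordinate permutations and the even sign changes. It has order $192$
and preserves each frame. This is the Weyl group of type $D_4$, which
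is called $E_4$ in [{\bf S1}].

We use the coordinates
$$
u_1=x_1,\quad u_2=x_3,\quad
v_1=\frac{x_1+x_2+x_3+x_4}{2},\quad
v_2=\frac{x_1+x_2-x_3-x_4}{2}.
$$
Let $X$ be the parallelotope given by $|u_i|<a/2$ and $|v_i|<b/2$.
Define four involutions of $X$, each changing one coordinate:
\begin{equation}
\begin{array}{ll}
\sigma_1: u_1 \mapsto v_1+v_2-u_1 \bmod a,\quad &
\sigma_3: v_1 \mapsto u_1+u_2-v_1 \bmod b,\\
\sigma_2: u_2 \mapsto v_1-v_2-u_2 \bmod a, &
\sigma_4: v_2 \mapsto u_1-u_2-v_2 \bmod b.
\end{array}
\end{equation}
We leave a map undefined where its value would lie on $\partial X$. Each
$\sigma_i$ is a piecewise reflection with linear part in $W$. We will
see in \S \ref{connect} that
\begin{equation}
\label{pet}
\widehat A=-(\sigma_4\sigma_3\sigma_2\sigma_1)^2.
\end{equation}

Call a point {\it regular\/} if every word in the $\sigma_i$ is defined
on it. Suppose a regular point has a finite orbit under the group
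generated by the $\sigma_i$. Then its connected component in the set of
regular points is an open convex polytope. We call this polytope a
{\it tile\/}. The tiles are disjoint, and $\widehat A$ permutes them.
Each one lies in a periodic island of $\widehat A$.

\subsection{Dynamical Results}

For $p,q>0$ define
\begin{equation}
Y(p,q)=\{x:\ |e\cdot x|<p/2\ \ \forall e \in \Phi_1,\quad
|f\cdot x|<q/2\ \ \forall f \in \Phi_2\}.
\end{equation}
This $W$-invariant polytope is the intersection of two concentric cubes.
It is a cube when one of $p,q$ is at least twice the other, and
otherwise it has $16$ facets. Start with $\{a,b\}$ and repeatedly
subtract the smaller number from the larger. We call the pairs that
arise, including $\{a,b\}$, the {\it Euclidean pairs\/}. Here is our
main result.

\begin{theorem}[Tiling]
\label{tiling}
Every tile is a translate of $Y(p,q)$ for some Euclidean pair $\{p,q\}$.
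Every Euclidean pair arises from some tile in this way.
\end{theorem}

For instance, when $a/b$ is the golden ratio, all the tiles are similar
to one polytope with $16$ facets. The tiles are maximal by definition,
so their symmetry is not the result of any subdivision on our part.

\begin{theorem}
\label{e4}
The $E_4$ Conjecture is true, and the tiles form the required tiling.
That is, the tiles have full measure in $X$, and for every position of
the two grids their slices fill almost all of $\C$ and refine the
periodic islands of $A$.
\end{theorem}

The {\it limit set\/} $\Lambda_{a,b}$ consists of the points of
$\overline X$ all of whose neighborhoods meet infinitely many tiles.

\begin{theorem}
\label{limit}
The Hausdorff dimension of $\Lambda_{a,b}$ is at least $3$. It depends
only on the orbit of $a/b$ under $PGL_2(\Z)$.
\end{theorem}

\noindent{\bf Remarks:}
(i) Theorems \ref{tiling} and \ref{limit} are $4$-dimensional
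counterparts of the classification of tiles and the hyperbolic symmetry
in [{\bf S2}], [{\bf S3}].
\newline
(ii) We renormalize the group and its tiling. We do not claim a
conjugacy between first return maps of $\widehat A$, whose islands may
contain many tiles.
\newline
(iii) Theorem \ref{e4} implies the first assertion of
[{\bf S1}, Conjecture 1.1]. We do not address the second assertion,
about the position of certain islands along the coordinate axes.

\subsection{The Renormalization}

To a point $x$ we attach an integer {\it height function\/} $H$ on the
$D_4$ lattice. It is a difference $F-G$ of convex functions, one built
from $\Phi_1$ and one from $\Phi_2$. The orbit of $x$ traces out a
contour of $H$. The two steps of the Euclidean algorithm act on $H$ as
follows.
\begin{itemize}
\item Replacing $a$ by $a+b$ adds the same quadratic function to $F$ and
to $G$. So, it does not change $H$.
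\item Exchanging $a$ and $b$ replaces $F$ and $G$ by their Legendre
transforms. This preserves the components of the sublevel and superlevel
sets of $H$, except that some of them shrink to points. These points
account for all the tiles.
\end{itemize}
The precise statement is Theorem \ref{renorm}. The passage from $F-G$ to
$G^*-F^*$ is Toland's duality [{\bf To}]; see [{\bf M}] for discrete
versions. Height functions made from sums of functions of one variable
appear in Pete's work on corner percolation [{\bf P}], the model behind
the PETs in [{\bf H}].

\subsection{Organization}

\begin{itemize}
\item In \S 2 we relate the four reflections to square turning.
\item In \S 3 we define the height function.
\item In \S 4 we show that orbits follow contours.
\item In \S 5 we prove the Renormalization Theorem.
\item In \S 6 we deduce Theorems \ref{tiling}, \ref{e4}, and \ref{limit}.
\end{itemize}

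\section{The Compactification}

\subsection{The Lattices}

Let $Q$ be the lattice of integer vectors with even coordinate sum. Its
$24$ shortest vectors are the {\it roots\/}. For $j=1,2,3$ put
$Q_j=Q+\Phi_j$ and $Z_j=Q \cup Q_j$. Then $Z_j$ is the cubical lattice
spanned by $\Phi_j$. The letters $e,f,g$ denote vectors of
$\Phi_1,\Phi_2,\Phi_3$ respectively. A {\it half-integer\/} is an
element of $\half+\Z$. We use the following elementary facts.
\begin{itemize}
\item For $\omega \in \Phi_j$ and $m \in Q_k$, the number
$\omega \cdot m$ is an integer if $j=k$ and a half-integer otherwise.
\item For each $j$, the roots are the sums of two orthogonal vectors of
$\Phi_j$, and each root is such a sum in just one way.
\item The isometry $(u_1,u_2) \leftrightarrow (v_1,v_2)$ preserves $Q$
and exchanges $\Phi_1$ with $\Phi_2$. It conjugates the group for $(a,b)$
to the group for $(b,a)$.
\end{itemize}

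Make $Q$ into a graph by joining points which differ by a root. This is
the $1$-skeleton of the tiling of $\R^4$ by regular cross-polytopes, so
its triangles generate its cycles. For $c \in Q_1$, the {\it cell\/} $c$
is the set of $8$ vertices $c+\Phi_1$. Two vertices of a cell are
adjacent unless they are opposite. The edge from $c+e$ to $c+e'$ lies in
exactly two cells, namely $c$ and $c+e+e'$. Every triangle lies in a
cell.

\subsection{Connection to Square Turning}
\label{connect}

Put $U=u_1+iu_2$ and $V=v_1-iv_2$. Then $\sigma_2\sigma_1$ and
$\sigma_4\sigma_3$ are the maps
$$
U \mapsto (1+i)V-U \bmod a\Z[i], \qquad
V \mapsto (1-i)U-V \bmod b\Z[i].
$$
Both commute with multiplication of $(U,V)$ by $i$.

We take the quarter turns to be counterclockwise. The other convention
is the mirror image. Starting from $z_0=z$, apply $R_a$ and $R_b$
alternately to get $z_1,z_2,\ldots$. Let $\zeta_k$ be $z_k$ minus the
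center of the square about to be turned. Then
$z_{k+1}=z_k+(i-1)\zeta_k$, and so
$$
\zeta_{k+2} \equiv i\zeta_k+(i-1)\zeta_{k+1}
$$
modulo $a\Z[i]$ or $b\Z[i]$, according as $k$ is even or odd. Define
$\Theta(z) \in X$ by $(U,V)=(\zeta_0,-\zeta_1)$. The recurrence says that
$\Theta(z_2)=-i\,\sigma_4\sigma_3\sigma_2\sigma_1\Theta(z)$. Hence
$\Theta A=\widehat A\Theta$, with $\widehat A$ as in Equation \ref{pet}.
This is the compactification of [{\bf S1}, \S 6], written in the
coordinates $(\zeta_0,-\zeta_1)$.

The point $\Theta(z)$ determines $z$ modulo both $a\Z[i]$ and $b\Z[i]$,
so $\Theta$ is injective. It maps each of countably many rectangles
affinely into a plane parallel to the plane $\Pi$ given by $V=-iU$. The
plane $\Pi$ is spanned by the roots
\begin{equation}
\alpha=(1,0,0,-1), \qquad \alpha'=(0,1,1,0).
\end{equation}

\subsection{Boxes}
\label{boxes}

It is convenient to hold the point still and move the parallelotope.
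Choose orthogonal $e_1,e_2 \in \Phi_1$. There are two vectors
$f_1 \in \Phi_2$ with $f_1 \cdot (e_1+e_2)=1$, and two vectors
$f_2 \in \Phi_2$ with $f_2 \cdot (e_1-e_2)=1$. The resulting $192$
quadruples $(e_1,e_2,f_1,f_2)$ are the $W$-images of the one defining
$(u_1,u_2,v_1,v_2)$. Each is dual to a basis of $Q$.

Given such a quadruple and $(m,n) \in Q_1 \times Q_2$, the corresponding
{\it box\/} is the set of $x$ such that
\begin{equation}
|e_i \cdot y|<a/2, \qquad |f_i \cdot y|<b/2, \qquad
\text{where } y=x+am-bn.
\end{equation}
From now on we translate $X$ so that it is one of the boxes, with
$m=m_0$ say. The facets of the boxes lie in the {\it walls\/}
\begin{equation}
\label{wall}
\omega \cdot x+a(j+\half)=b(\nu+\half), \qquad
\omega \in \Phi_1 \cup \Phi_2, \quad j,\nu \in \Z.
\end{equation}
A point is {\it generic\/} if it lies on no wall.

Fix a generic $x$. A box containing $x$ determines the point of $X$ with
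coordinates $e_1 \cdot y,\ e_2 \cdot y,\ f_1 \cdot y,\ f_2 \cdot y$. The
involutions lift to moves on the boxes containing $x$.
\begin{itemize}
\item $\sigma_1$ replaces $e_1$ by $e_1'=f_1+f_2-e_1$. It adds to $m$
the multiple of the root $e_1'-e_1$ which makes the new box contain $x$.
\item $\sigma_3$ replaces $f_1$ by $f_1'=e_1+e_2-f_1$. It adds to $n$
the appropriate multiple of $f_1'-f_1$.
\item $\sigma_2$ and $\sigma_4$ do the same with $e_2'=f_1-f_2-e_2$ and
$f_2'=e_1-e_2-f_2$.
\end{itemize}
In each case the root is orthogonal to the three vectors that are kept.
We may exchange $e_1$ with $e_2$, or change their signs, if we relabel
the $f_i$ accordingly. This does not change the box or its four
neighbors.

At most $192$ labelled boxes give the same point of $X$. So, the orbit
of $x \in X$ is finite if and only if the orbit of the box $X$ is
finite. In this case the tile of $x$ is the intersection of the boxes in
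the orbit.

\section{The Height Function}

\subsection{The Definition}

In this chapter either of $a,b$ may be the larger. Given $t$, let
$\phi_t$ be the convex piecewise linear function with $\phi_t(0)=0$
whose slope on $[j,j+1]$, for $j \in \Z$, is the integer $\nu$ such that
\begin{equation}
\label{slope}
|t+a(j+\half)-b\nu|<b/2.
\end{equation}
Note that $\phi_{-t}(-r)=\phi_t(r)$. For generic $x$ define
\begin{equation}
F(m)=\sum_e \phi_{e \cdot x}(e \cdot m), \qquad
G(m)=\sum_f \phi_{f \cdot x}(f \cdot m), \qquad H=F-G.
\end{equation}
Each sum uses one vector from each axis of the frame. We write
$H_{a,b,x}$ when we need to show the data. The function $H$ is defined
on $\R^4$ and takes integer values on $Q$. Exchanging the two frames
replaces $H$ by $-H$.

\begin{lemma}
\label{lip}
Along an edge of $Q$, the function $H$ changes by $0$ or $\pm 1$.
\end{lemma}

\startproof
Write the root as $\beta=e+e'=f+f'$, and put $z=(x+am+a\beta/2)/b$. With
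$[\ ]$ denoting the nearest integer,
\begin{equation}
\label{incr}
H(m+\beta)-H(m)=[e \cdot z]+[e' \cdot z]-[f \cdot z]-[f' \cdot z].
\end{equation}
Without the brackets the sum would vanish, and each rounding error is
less than $\half$.
\endproof

\subsection{Contours}

Fix a half-integer $h$, the {\it level\/}. A vertex of $Q$ is {\it low\/}
if $H<h$ there, and {\it high\/} otherwise. A {\it valley\/} is a
connected component of the low vertices, and a {\it hill\/} is a
component of the high vertices. An edge is {\it crossing\/} if it joins
a low vertex to a high one. Each triangle has $0$ or $2$ crossing edges.
Declare two crossing edges equivalent when they lie in a triangle. A
{\it contour\/} is a class of the equivalence relation this generates.

All the edges of a contour join the same valley to the same hill. A
contour meets each triangle, and hence each cycle, in an even number of
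edges. So, it consists of the edges between some set of vertices and its
complement. We call these two sets its {\it sides\/}. It follows that
the valleys and hills, joined by the contours, form a tree. (This
standard argument is in [{\bf Ti}].) In particular, a contour is
determined by its valley and its hill.

The graph $Q$ has one end, so a contour is finite exactly when one of
its sides is finite. Using the tree, we see that
\begin{equation}
\label{inf}
\begin{array}{c}
\text{there is an infinite contour at level $h$ if and only if}\\
\text{there are both an infinite valley and an infinite hill at level $h$.}
\end{array}
\end{equation}

\subsection{The Cells}

Let $c \in Q_1$. The function $G$ is affine on the convex hull of the
cell $c$. Its gradient there is the point $n_c \in Z_2$ for which
\begin{equation}
\label{cube}
y_c=x+ac-bn_c \quad \text{satisfies} \quad
|f \cdot y_c|<b/2 \quad \forall f \in \Phi_2.
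\end{equation}
It follows that
\begin{equation}
\label{diff}
|e \cdot y_c|<b, \qquad
|(e \pm e') \cdot y_c|<b \quad \text{when } e \perp e'.
\end{equation}
Note that $H(c) \in e \cdot n_c+\Z$. Put
$$
\tau=h-H(c) \in \half\Z, \qquad T=b\tau-a/2.
$$

\begin{lemma}
\label{cell}
The vertex $c+e$ is high if and only if $e \cdot y_c>T$. Moreover:
\begin{enumerate}
\item If two opposite vertices of the cell are high, then every axis
has a high vertex. The same goes for low vertices. So, the high vertices
form a connected set, as do the low ones, and all the crossing edges of
the cell belong to one contour.
\item If $T<-b/2$ then at most one vertex is low. If $T<-b$ then none is.
\end{enumerate}
\end{lemma}

\startproof
By Equation \ref{slope}, the number $d=H(c+e)-H(c)$ satisfies
$|e \cdot y_c+a/2-bd|<b/2$. Since $d-\tau$ is a half-integer, $d>\tau$
exactly when $e \cdot y_c+a/2>b\tau$. If two opposite vertices are high
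then $T<0$, and if two are low then $T>0$. This gives Statement 1.
Statement 2 follows from Equation \ref{diff}.
\endproof

Give $Z_1$ its cubical graph structure, so that the center of each cell
is joined to the $8$ vertices of the cell. A {\it basin\/} is a connected
component of $\{m \in Z_1: H(m) \leq h\}$. A {\it pit\/} is a basin
consisting of a single point $c \in Q_1$, and its {\it depth\/} is
$\tau \geq 0$.

If a cell has two low vertices then $\tau \geq 0$, by Statement 2. Thus
adjacent low vertices lie in the same basin. Conversely, the low vertices
of a cell lie in one valley, by Statement 1. So, each basin other than a
pit contains exactly one valley, and we identify the two. Exchanging the
frames gives the same description of the hills, using $Z_2$. We call the
analogues of the pits {\it peaks\/}.

\subsection{Windows}

Each of the four slopes in Equation \ref{incr} is constant as $x$ varies
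in a slab of width $b$. The {\it window\/} of a finite set of edges is
the intersection of all these slabs. The window of a finite valley or
hill is that of the edges having an endpoint in it.

The window of a pit $c$ is the set of $x$ for which $n_c$ is unchanged
and $c$ is still a pit of depth $\tau$. By Lemma \ref{cell}, it is
\begin{equation}
\label{pit}
bn_c-ac+Y(a-2\tau b,\ b).
\end{equation}
Likewise, the window of a peak is a translate of $Y(b,\ a-2\tau b)$. We
write $\Omega(\cdot)$ for the window in all cases.

\begin{lemma}
\label{inside}
A finite contour has the same window as the valley or hill which borders
it on its finite side. Every finite valley or hill arises this way.
\end{lemma}

\startproof
Let $D$ be the valley or hill in question. Fix
$\omega \in \Phi_1 \cup \Phi_2$ and $j \in \Z$. The edges along which
$\omega \cdot m$ changes from $j$ to $j+1$ form an infinite connected
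graph, a copy of $\Z^3$. If this graph contains a vertex of $D$, then it
meets both sides of the contour and so contains one of its edges.
Conversely, each edge of the contour has an endpoint in $D$. So the two
windows involve the same slopes. For the last statement, take the
contour of $D$ that separates $D$ from infinity.
\endproof

\section{Orbits and Contours}

In this chapter we assume $a>b$. We fix a generic $x$ and consider the
boxes containing it. We say that a box with data $(m,n)$ {\it visits\/}
the cell $m$. Here is the main result of the chapter.

\begin{theorem}
\label{orbit}
Each orbit of boxes is of one of the following two kinds.
\begin{enumerate}
\item It visits only one cell, whose center is a pit. The intersection
of its boxes is the window of the pit.
\item It follows a contour $S$. This means that every visited cell
contains an edge of $S$, and every edge of $S$ lies in a visited cell.
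The orbit is finite if and only if $S$ is, and then the intersection of
its boxes is $\Omega(S)$.
\end{enumerate}
Every pit and every contour arises from some orbit.
\end{theorem}

\subsection{Markers}

Consider a box visiting $m$. Equation \ref{cube} shows that
$f_i \cdot n=f_i \cdot n_m$. Put
$$
\tau_i=e_i \cdot (n-n_m), \qquad h_i=H(m)+\tau_i,
$$
and choose the signs of the $e_i$ so that $\tau_i \geq 0$. The numbers
$h_i$ are half-integers. We picture the box as two {\it markers\/},
sitting at the vertices $m+e_i$ and having levels $h_i$.

The condition $|e_i \cdot y|<a/2$ reads
$|e_i \cdot y_m-b\tau_i|<a/2$. When $\tau_i \geq \half$ the upper bound
on $e_i \cdot y_m$ is automatic, because $a>b$. By Lemma \ref{cell}, the
condition therefore says that
\begin{equation}
\label{allowed}
H(m+e_i)>h_i, \qquad \text{and also } H(m-e_i)>h_i \text{ if } \tau_i=0.
\end{equation}
When $\tau_i=0$ we may regard the marker as sitting at either end of its
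axis. Conversely, two markers on different axes which satisfy Equation
\ref{allowed} come from four boxes, one for each choice of $(f_1,f_2)$.
The moves $\sigma_3$ and $\sigma_4$ permute these four boxes
transitively. Only boundedly many boxes visit a given cell.

Now we describe $\sigma_1$. The move $\sigma_2$ does the same thing to
the other marker. Put $e=e_1$ and $w=e-f_1-f_2$. By first using
$\sigma_3$ and $\sigma_4$, we can make $w$ any vector of $\Phi_1$
orthogonal to $e_1$ and $e_2$. We have $w \cdot (n-n_m)=\tau_1$.

If Equation \ref{allowed} permits a marker of level $h_1$ at $m+w$, then
the marker {\it slides\/} there and $m$ does not change. Otherwise
$H(m+w)<h_1$, possibly after reversing both $e$ and $w$ when $\tau_1=0$.
This means that $w \cdot y<-a/2$. Since $|(e-w) \cdot y|<b<a$, the move
replaces $m$ by
$$
m^*=m+e+w.
$$
This is the other cell containing the edge from $m+e$ to $m+w$. We say
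that the marker {\it jumps\/} across this edge.

\subsection{Two Conserved Quantities}

The {\it level\/} of a box is $h=\max(h_1,h_2)$. We will also need a
function built from the third frame. Choose one $g$ on each axis of
$\Phi_3$, and define $K(m)=\sum_g \psi_g(g \cdot m)$ for $m \in Q_1$.
Here $\psi_g$ is a function on the half-integers such that
$$
\psi_g(j+\half)-\psi_g(j-\half)=
\lfloor (g \cdot x+aj)/b \rfloor+\half.
$$

\begin{lemma}
\label{conserve}
Only a marker of level $h$ can jump. Both $h$ and $F(m)-K(m)$ are
constant on an orbit of boxes.
\end{lemma}

\startproof
Suppose the first marker jumps. Then $w \cdot y_m<b\tau_1-a/2$, whereas
$e_2 \cdot y_m>b\tau_2-a/2$. By Equation \ref{diff}, the integer
$\tau_2-\tau_1$ is less than $1$. Hence $h_1=h$.

Slides preserve both quantities, so we only have to consider a jump. Let
$y'=y+a(e+w)/2$. We have $w \cdot y'<0<e \cdot y'$, and
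$f_i \cdot y'=f_i \cdot y$. Since $e-w=f_1+f_2$, we get
$e \cdot y' \in (0,b)$ and $w \cdot y' \in (-b,0)$. So, the two slopes
of $F$ between $m$ and $m^*$ are $e \cdot n+\half$ and
$w \cdot n-\half$. Thus
\begin{equation}
\label{jumpF}
F(m^*)-F(m)=(e+w) \cdot n.
\end{equation}
The two vectors of $\Phi_3$ with sum $e+w$ are $e-f_1=w+f_2$ and
$e-f_2=w+f_1$. The two expressions for each of them show that
$|g \cdot y'|<b/2$. Hence $K(m^*)-K(m)=(e+w) \cdot n$ as well.

Since $G$ is affine on the cell $m$, we have
$h_1=F(m)+e \cdot n-G(m+e)$. By Equation \ref{jumpF}, this equals
$F(m^*)-w \cdot n-G(m^*-w)$. Therefore
$$
h_1=H(m^*)-w \cdot (n-n_{m^*}).
$$
The cell $m^*$ has a low vertex at level $h_1$. Since $a>b$, Statement 2
of Lemma \ref{cell} gives $H(m^*) \leq h_1$. So, the new marker sits at
$m^*-w$ and again has level $h_1$. The reverse move is also a jump, so
$h_1$ is the level of the new box.
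\endproof

\subsection{Following the Contour}

We now use the words high and low with respect to the level $h$ of the
orbit. Consider a crossing edge from a high vertex $m+e$ to a low vertex
$m+w$. Call it {\it blocked\/} in the cell $m$ if the only high vertices
of this cell are $m+e$ and $m-w$.

\begin{lemma}
\label{explore}
The orbit jumps across every crossing edge of a visited cell, with one
possible exception. The exception is that the edge is blocked and the
two markers, both of level $h$, sit at the two high vertices.
\end{lemma}

\startproof
We must slide a marker of level $h$ to $m+e$, and slide the other marker
off the axis of $w$. There are three cases.

Suppose that $h_2<h_1$. The second marker never jumps, so it slides
freely among the axes not occupied by the first. Hence the first marker
can reach any high vertex on another axis. If $m+e$ is opposite to its
current position, it gets there in two steps, by Statement 1 of Lemma
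\ref{cell}.

Suppose that $\tau_1=\tau_2=0$. Then $m+w$ is the only low vertex. The
markers occupy two of the other three axes and slide freely among them.

Suppose that $\tau_1=\tau_2>0$. Either marker can slide to any high
vertex on an unoccupied axis. If the high vertices meet at least three
axes, this lets us put one marker at $m+e$ and then move the other off
the axis of $w$. Otherwise, by Lemma \ref{cell}, the markers sit at the
only two high vertices. One is at $m+e$, and the other is on the axis of
$w$ only if the edge is blocked.
\endproof

Suppose that some visited cell has a low vertex. It also has a high
vertex, so it has crossing edges. Jumps are across crossing edges. By
Lemma \ref{cell}, every visited cell has crossing edges, and these all
belong to a single contour $S$.

\begin{lemma}
Every edge of $S$ lies in a visited cell.
\end{lemma}

\startproof
Let $pq$ be a crossing edge in a visited cell $m$, with $p=m+e$ high and
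$q=m+w$ low. Let $pqr$ be a triangle. It suffices to show that the other
crossing edge of this triangle lies in a visited cell. The triangle lies
in $m$ or in $m^*=m+e+w$. So we are done unless $pq$ is blocked in $m$
and $r=m^*+d$, where $d \in \Phi_1$ is orthogonal to $e$ and $w$.

In this case $m+d$ is low, and the edge from $p$ to $m+d$ is not blocked
in $m$. Hence the orbit visits $m_1=p+d$. This cell has the vertices
$$
p=m_1-d, \qquad r=m_1+w, \qquad m+d=m_1-e.
$$
If $r$ is low, we have found the edge $pr$. Suppose $r$ is high. The
edge from $r$ to $m+d$ is crossing. It is not blocked in $m_1$, because
$p$ is high. So the orbit visits $m_1+w-e=q+d$, and this cell contains
both $q$ and $r$.
\endproof

\subsection{Proof of Theorem \ref{orbit}}

We begin with an observation. Suppose that Equation \ref{cube} holds in
the cell $m$, and that a marker of level $h$ satisfies Equation
\ref{allowed}. Then a marker of smaller level on another axis satisfies
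it automatically, by Equation \ref{diff}.

If a visited cell has no low vertex then its center is a pit. There are
no jumps, and a marker of level $h$ reaches all $8$ vertices. The boxes
impose Equation \ref{cube}, together with $e \cdot y_m>T$ for all $e$.
By the observation, they impose nothing more. This is Case 1.

In the remaining case we have shown that the orbit follows a contour
$S$. Hence the orbit is finite if and only if $S$ is. Assume this, and
let $x'$ be another generic point. For each visited cell $m$ put
$y'_m=x'+am-bn_m$, where $n_m$ and $T$ are still computed at $x$.

Suppose $x'$ lies in all the boxes. Then $y'_m$ satisfies Equation
\ref{cube}, so the slopes of $G$ on visited cells do not change. For a
crossing edge from $m+e$ to $m+w$ we claim that
\begin{equation}
\label{keep}
e \cdot y'_m>T>w \cdot y'_m.
\end{equation}
If the orbit jumps across the edge, this follows from the boxes before
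and after the jump. In the exceptional case of Lemma \ref{explore} we
have $T>0$, and the two markers give $e \cdot y'_m>T$ and
$-w \cdot y'_m>T$. This proves the claim. So the slope of $F$ in the
direction $e$ has not gone down, and the slope in the direction $w$ has
not gone up. By Lemma \ref{lip}, neither has changed. Hence
$x' \in \Omega(S)$.

Conversely, suppose $x' \in \Omega(S)$. For each $f$, the edges of a cell
along which $f$ varies form a connected graph on all $8$ vertices. One of
them is therefore crossing. So Equation \ref{cube} holds for $y'_m$, and
Equation \ref{keep} holds for each crossing edge. Thus
$e \cdot y'_m>T$ for each high vertex $m+e$ on a crossing edge. A high
vertex lies on no crossing edge only if its opposite is the sole low
vertex. Then $-e \cdot y'_m<T<0$, and we reach the same conclusion. So
the markers of level $h$ remain allowed. By the observation, $x'$ lies
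in every box.

Finally, take a pit, or a cell containing an edge of a given contour. In
both cases $\tau \geq 0$. If $\tau \geq 1$, put a marker of level $h$ at
a high vertex and a marker of level $h-1$ on another axis. If
$\tau \leq \half$ then $T<0$, and Lemma \ref{cell} provides at least
three axes which accept a marker of level $h$. This gives a box whose
orbit is the one we want.
\endproof

\section{Renormalization}

\subsection{The Main Statement}

Again we allow either of $a,b$ to be the larger. The Legendre transform
$\phi_t^*(r)=\max_j(jr-\phi_t(j))$ has slope $j$ on $[\nu,\nu+1]$ exactly
when
$$
t+a(j-\half)<b(\nu+\half)<t+a(j+\half).
$$
This is Equation \ref{slope} with $(a,b,t)$ replaced by $(b,a,-t)$.
Let $F^*$ and $G^*$ be the Legendre transforms of $F$ and $G$, computed
one coordinate at a time. Up to an additive integer,
\begin{equation}
\label{dual}
H^*:=G^*-F^*=-H_{b,a,-x}.
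\end{equation}
So $H^*$ is a height function with the two frames exchanged. Its basins
lie in $Z_2$, and they are the hills and peaks of $H_{b,a,-x}$. We regard
their windows as sets of values of $x$.

\begin{theorem}[Renormalization]
\label{renorm}
Let $x$ be generic.
\begin{enumerate}
\item For $\lambda \in \Phi_3$ we have
$H_{a+b,\,b,\,x-b\lambda}=H_{a,b,x}$ on $Q$. The windows of the valleys
and hills correspond under translation by $-b\lambda$.
\item At each level there is a bijection $D \mapsto D^*$ from the basins
of $H$ to the basins of $H^*$. The basin $D$ is finite if and only if
$D^*$ is, and then $\Omega(D)=\Omega(D^*)$.
\end{enumerate}
\end{theorem}

Exchanging the frames in Statement 2 gives the same result for the hills
and peaks of $H$.

Statement 1 is a short calculation. The change of data adds the integer
$j+\half-\omega \cdot \lambda$ to the slope of $\phi_{\omega \cdot x}$ on
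$[j,j+1]$, and it translates the corresponding slab by $-b\lambda$. At
integer points $r$, the function therefore increases by
$r^2/2-(\omega \cdot \lambda)r$. Summing over a frame, we see that on $Q$
both $F$ and $G$ increase by $|m|^2/2-\lambda \cdot m$.

The rest of the chapter proves Statement 2.

\subsection{The Bijection}

On $Z_1 \times Z_2$ define
\begin{equation}
L(m,n)=F(m)+G^*(n)-m \cdot n.
\end{equation}
The functions $\phi_t$ have integer slopes and integer breakpoints. Hence
$$
\min_{n \in Z_2}L(m,n)=H(m), \qquad \min_{m \in Z_1}L(m,n)=H^*(n).
$$
By Equation \ref{slope}, the minima are attained by rounding:
\begin{equation}
\label{round}
\begin{array}{l}
n \text{ minimizes } L(m,\cdot) \text{ if }
|f \cdot (x+am-bn)| \leq b/2 \text{ for all } f,\\
m \text{ minimizes } L(\cdot,n) \text{ if }
|e \cdot (x+am-bn)| \leq a/2 \text{ for all } e.
\end{array}
\end{equation}

\begin{lemma}
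\label{toland}
The two projections induce bijections from the components of
$\{L \leq h\}$, in the product graph $Z_1 \times Z_2$, to the basins of
$H$ and to the basins of $H^*$. These bijections preserve finiteness.
\end{lemma}

\startproof
The first projection maps $\{L \leq h\}$ onto $\{H \leq h\}$. For fixed
$m$, the function $L(m,\cdot)$ is a sum of four convex functions, one of
each coordinate of $n$, and each of them tends to $+\infty$ in both
directions. So the fibers are finite and connected.

An edge of $Z_1$ joins some $c \in Q_1$ to $c+e$. Since $G$ is affine on
the cell $c$, its gradient $n_c$ minimizes both $L(c,\cdot)$ and
$L(c+e,\cdot)$. So every edge of $\{H \leq h\}$ lifts to an edge of
$\{L \leq h\}$. This proves the result for the first projection. The
second is symmetric.
\endproof

This defines $D \mapsto D^*$. If $m \in D$ and $n$ minimizes
$L(m,\cdot)$, then $n \in D^*$. The same goes with the roles reversed.

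\begin{lemma}
\label{zero}
If $D$ is a pit of depth $0$, then so is $D^*$.
\end{lemma}

\startproof
Let $D=\{c\}$ and $n=n_c$. Since $H(c)=h$ is a half-integer, $n \in Q_2$.
By Equation \ref{pit} we have $x+ac-bn \in Y(a,b)$. The inequalities for
$\Phi_1$ say that $c$ is the gradient of $F^*$ at $n$, so that
$H^*(n)=L(c,n)=h$. The inequalities for $\Phi_2$ then say that $n$ is a
pit of $H^*$.
\endproof

\subsection{Crossing a Wall}

It remains to compare the windows. By symmetry it suffices to show that
$\Omega(D) \subset \Omega(D^*)$. Move $x$ along a segment in the bounded
convex set $\Omega(D)$. The valley or pit $D$ persists, if we adjust the
additive constant in $H$. The corresponding basin of $H^*$ stays in a
bounded region, because $L(m,n)-H(m)$ tends to infinity with $n$,
uniformly for $x$ and $m$ in bounded sets. So, only finitely many walls
affect the slopes we need, and we ignore the others. For a dense set of
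endpoints, the segment crosses these walls one at a time. It suffices to
show that each crossing preserves the correspondence and keeps $x$ in
$\Omega(D^*)$.

Let the wall be as in Equation \ref{wall}. Let $x^-$ and $x^+$ lie on its
two sides, very close to the crossing point. The slope of
$\phi_{\omega \cdot x}$ on $[j,j+1]$ is $\nu$ at one of these points and
$\nu+1$ at the other. Add constants so that the two versions of this
function agree on $(-\infty,j]$. Their Legendre transforms then agree on
$(-\infty,\nu]$. Choose the labels $\pm$ so that
$$
H^+=H^-+1 \text{ where } \omega \cdot m \geq j+1.
$$
Then also $H^{*+}=H^{*-}+1$ where $\omega \cdot n \geq \nu+1$. Call a
basin of $H^-$ {\it left\/} if it lies in $\{\omega \cdot m \leq j\}$.
Call a basin of $H^{*-}$ left if it lies in
$\{\omega \cdot n \leq \nu\}$. Replacing $\omega$ by $-\omega$ gives the
mirror notion, with the labels $\pm$ exchanged.

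Lemma \ref{lip} applies to $H^+$. So $H^-$ does not increase along any
edge of $Q$ from $\omega \cdot m=j$ to $\omega \cdot m=j+1$. Therefore
\begin{equation}
\label{noj}
\text{a left basin has no point } m \in Q \text{ with }
\omega \cdot m \geq j.
\end{equation}

\begin{lemma}
\label{left}
A finite basin of $H^-$ or $H^+$ has both $x^-$ and $x^+$ in its window
if and only if it is a left basin for one of the two choices
$\pm\omega$. In this case it is a basin of both functions.
\end{lemma}

\startproof
A left basin is also a basin of $H^+$, because $H^+ \geq H^-$ with
equality on the basin.

A valley has both points in its window exactly when it has no vertex with
$\omega \cdot m \in \{j,j+1\}$. Being connected, it then lies in
$\{\omega \cdot m \leq j-1\}$, after reversing $\omega$ if necessary. It
is then a valley of both functions, and its basin is left. The converse
follows from Equation \ref{noj}.

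Now consider a pit $c$. If $\omega \cdot c=j+\half$ then $n_c$ changes, so
the crossing leaves the window, and the pit is not left for either
choice. Otherwise we may assume that $\omega \cdot c \leq j$. Then $n_c$
and $H(c)$ do not change. Both points lie in the window exactly when $c$
is a pit of the smaller function $H^-$.
\endproof

\begin{lemma}
\label{leftdual}
If $D$ is a left basin of $H^-$, then $D^*$ is a left basin of $H^{*-}$.
\end{lemma}

\startproof
Suppose $n \in D^*$ and $\omega \cdot n>\nu$. Choose $m \in Z_1$ as in the
second line of Equation \ref{round}, with $x=x^-$. Then $m \in D$.

Suppose $\omega \in \Phi_1$. At $x^-$ the slope of
$\phi_{\omega \cdot x}$ on $[j,j+1]$ is $\nu$, which is less than
$\omega \cdot n$. Since $m$ minimizes $L(\cdot,n)$, we get
$\omega \cdot m \geq j+1$. This is a contradiction.

Suppose $\omega \in \Phi_2$. Then $\omega \cdot n$ is an integer, so
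$\omega \cdot n \geq \nu+1$. The choice of $m$ gives
$|\omega \cdot (x+am-bn)| \leq a$. On the wall, these two inequalities
give
$$
\omega \cdot m \geq j-\frac12+\frac{b}{2a}.
$$
Since $x^-$ is very close to the wall, $\omega \cdot m>j-\half$. If
$m \in Q$ then $\omega \cdot m \geq j$, contradicting Equation \ref{noj}.
If $m \in Q_1$ then $\omega \cdot m$ is a half-integer, so it exceeds
$j$. This contradicts the fact that $D$ is left.
\endproof

Our crossing stays in $\Omega(D)$. By Lemma \ref{left}, we can choose the
sign of $\omega$ so that $D$ is left. By Lemma \ref{leftdual}, so is
$D^*$. By Lemma \ref{left}, applied to $H^*$, the crossing stays in
$\Omega(D^*)$. The two versions of $L$ agree on $D \times D^*$, so the
two basins still correspond. This completes the proof of Theorem
\ref{renorm}.

\section{Dynamical Consequences}

By symmetry we assume $a>b$. The isometry which exchanges the frames
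preserves the plane $\Pi$. Put $\ell_{-1}=a$ and $\ell_0=b$, and define
the remainders in the Euclidean algorithm by
$$
\ell_{k+1}=\ell_{k-1}-N_k\ell_k, \qquad 0<\ell_{k+1}<\ell_k.
$$
The Euclidean pairs are $\{\ell_{k-1}-j\ell_k,\ \ell_k\}$ for $k \geq 0$
and $0 \leq j \leq N_k$.

{\it Stage $k$\/} refers to the height function with parameters
$(\ell_{k-1},\ell_k)$. To pass to stage $k+1$, we use Statement 1 of
Theorem \ref{renorm} $N_k$ times to reach $(\ell_{k+1},\ell_k)$, and
then we use Statement 2. This changes $x$ by a map of the form
$x \mapsto -x+\text{const}$. Each valley becomes a hill or a peak, and
each hill becomes a valley or a pit. The windows of the finite ones are
preserved.

\subsection{Proof of Theorem \ref{tiling}}

Choose a generic point in a tile. By Theorem \ref{orbit} and Lemma
\ref{inside}, the tile is the window of a pit, a finite valley, or a
finite hill at stage $0$. We renormalize until we reach a pit or a peak.
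This must happen: the window of a valley or hill at stage $k$ lies in a
slab of width $\ell_k$, and $\ell_k \to 0$, whereas our window is always
congruent to the tile. By Equation \ref{pit}, the tile is a translate of
$$
Y(\ell_{k-1}-j\ell_k,\ \ell_k) \quad \text{or} \quad
Y(\ell_k,\ \ell_{k-1}-j\ell_k),
$$
where $j/2$ is the depth.

Conversely, fix $k$ and $0 \leq j \leq N_k$. When $k \geq 1$ we may
assume $j \geq 1$, because the pair with $j=0$ also occurs at the
previous stage. Choose $c \in Q_1$ and $n \in Z_2$ with
$e \cdot n \in (j+1)/2+\Z$. At stage $k$, a generic point near
$\ell_k n-\ell_{k-1}c$ has a pit of depth $j/2$ at $c$.

Now go backwards. For the parameters $(\ell_{i+1},\ell_i)$, every pit or
peak has depth $0$, by Equation \ref{pit}. By Lemma \ref{zero}, these
correspond only to pits and peaks of depth $0$. So at every earlier
stage we obtain a finite valley or hill. By Lemma \ref{inside} and
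Theorem \ref{orbit}, our window is the intersection of an orbit of
boxes. The isometry from one of these boxes to $X$ has linear part in
$W$, and it carries the window to a tile of the required shape.
\endproof

\subsection{Infinite Orbits}

\begin{lemma}
\label{few}
There is a number $N=N(a,b)$ such that, for every generic $x$, the boxes
containing $x$ form at most $N$ infinite orbits.
\end{lemma}

\startproof
Take any finite collection of infinite contours, at any levels. Each is
determined by its level, its valley, and its hill. Mark a vertex in each
of these valleys and hills, and suppose the marks lie in a ball of radius
$R$. Under renormalization, the infinite valleys and hills remain
infinite and distinct.

Let $D$ be one of them, with marked vertex $m$, just before we apply
Statement 2 of Theorem \ref{renorm} with parameters
$(\ell_{k+1},\ell_k)$. By Equation \ref{round}, $D^*$ has a point within
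distance $1$ of $(x+\ell_{k+1}m)/\ell_k$. Since $D^*$ is infinite, it has
a vertex of $Q$ within distance $2$. So we can choose the new marks in a
ball of radius $(\ell_{k+1}/\ell_k)R+2$.

Since $\ell_{k+2}<\ell_k/2$, the marks eventually lie in a ball of radius
$9$. Each level lies between the heights of its two marks. By Lemma
\ref{lip}, there are only boundedly many possibilities for a level and
two marks. So the number of infinite contours is bounded by an absolute
constant.

Now choose an edge in each infinite contour. By Theorem \ref{orbit},
every infinite orbit visits one of the two cells containing one of these
edges. Only boundedly many boxes visit each cell.
\endproof

\subsection{Proof of Theorem \ref{e4}}

Let $\Pi'$ be any plane parallel to $\Pi$. It lies in no wall, so almost
all its points are generic. We will show that almost every point of
$\Pi' \cap X$ has a finite orbit. The argument is of the kind used for
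essential values of cocycles [{\bf Sc}].

For $x \in \Pi'$ and $j \in \Z$ define
$$
\kappa_j(x)=(F-K)(m_0+j\alpha)-(F-K)(m_0).
$$
The vectors of $\Phi_1$ and $\Phi_3$ which vary in the direction $\alpha$
are, up to sign,
$$
(1,0,0,0), \quad (0,0,0,-1), \quad
g=\half(1,1,1,-1), \quad g'=\half(1,-1,-1,-1).
$$
So $\kappa_j$ is integer valued, and it is a sum of four step functions,
one for each of these vectors. It is invariant under
$x \mapsto x+b\alpha$. Almost everywhere, for all $\nu \in \Z$,
\begin{equation}
\label{cocycle}
\kappa_{j+j'}(x)=\kappa_j(x)+\kappa_{j'}(x+(aj-b\nu)\alpha).
\end{equation}

\begin{lemma}
\label{step}
Let $E \subset \Pi'$ be bounded and of positive area. There are integers
$j,\nu$ such that the set of $x \in E$ with $x+(aj-b\nu)\alpha \in E$ and
$\kappa_j(x)>0$ has positive area.
\end{lemma}

\startproof
Let $\nu/j$ be a continued fraction convergent of $a/b$, with $j$ large.
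The gaps between the points $0,a,\ldots,(j-1)a$ in $\R/b\Z$ have lengths
between $b/(2j)$ and $2b/j$. So each of the four step functions jumps by
$\pm 1$ along a family of parallel lines, with spacings comparable to
$1/j$. In $\Pi'$, the lines for $g$ are transverse to those of the other
three families.

Hence there is a $\delta>0$, independent of $j$, with the following
property. Every square of side $10b/j$ contains a disk of radius
$\delta/j$ which is bisected by a line for $g$ and meets no other line.
On one half of this disk $\kappa_j \neq 0$. Thus $\{\kappa_j \neq 0\}$
occupies a definite fraction of every such square. By the Lebesgue
density theorem, it meets $E$ in a set whose area stays bounded below as
$j \to \infty$.

Since $aj-b\nu \to 0$, the area of the set of $x \in E$ with
$x+(aj-b\nu)\alpha \notin E$ tends to $0$. This gives the result with
$\kappa_j \neq 0$ in place of $\kappa_j>0$. If the sign is wrong, we
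replace $x$ by its translate and $(j,\nu)$ by $(-j,-\nu)$.
\endproof

Let $E_0$ be the set of generic points of $\Pi' \cap X$ with infinite
orbits. Suppose $E_0$ has positive area. Apply Lemma \ref{step} to $E_0$,
then to the resulting subset, and so on, $N$ times. Equation
\ref{cocycle} gives a generic point $x$ and $N+1$ pairs $(j,\nu)$ such
that $x+(aj-b\nu)\alpha \in E_0$ and the numbers $\kappa_j(x)$ are all
distinct.

For each pair, the box $X-(aj-b\nu)\alpha$ contains $x$, visits the cell
$m_0+j\alpha$, and has an infinite orbit. By Lemma \ref{conserve}, these
$N+1$ orbits are distinct. This contradicts Lemma \ref{few}.

So the tiles fill almost all of $\Pi' \cap X$, for every $\Pi'$. By
Fubini's theorem they have full measure in $X$. By Theorem \ref{tiling}
they have the required symmetry. For any position of the grids, the
preimages of the tiles under $\Theta$ fill almost all of $\C$. On each
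component of such a preimage, all iterates of $A$ are defined. Since
$\widehat A$ is periodic on the tile and $\Theta$ is injective, $A$ is
periodic there. So the component lies in a periodic island.
\endproof

\subsection{Proof of Theorem \ref{limit}}

For the lower bound we adapt the projection argument in
[{\bf S1}, \S 7.2]. The root $\beta=(1,1,0,0)$ increases both $u_1$ and
$v_1$. So there is an open set of lines parallel to $\beta$ which enter
$X$ through a facet normal to a vector of $\Phi_1$ and leave through a
facet normal to a vector of $\Phi_2$. Almost every such line lies in no
wall and meets no intersection of two walls.

Suppose such a line misses $\Lambda_{a,b}$. The tiles are dense, so the
line crosses $X$ by passing through finitely many tiles in succession.
By Theorem \ref{tiling}, each tile is invariant under a reflection in the
direction $\beta$, and this reflection preserves the frames. So the line
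enters and leaves each tile through walls belonging to the same frame.
It leaves one tile and enters the next through a single wall. Hence it
enters and leaves $X$ through walls of the same frame, a contradiction.
The projection of $\Lambda_{a,b}$ along $\beta$ therefore has positive
volume, and $\dim \Lambda_{a,b} \geq 3$.

Let $\mathcal N_{a,b} \subset \R^4$ be the set of generic $x$ whose height
function has an infinite contour. Since the tiles are dense and their
boundaries lie in walls, a generic point of $X$ belongs to
$\Lambda_{a,b}$ exactly when its orbit is infinite. By Theorem
\ref{orbit}, $\mathcal N_{a,b}$ is a countable union of isometric copies
of this set of points. The walls have dimension $3$, so
$$
\dim \Lambda_{a,b}=\max(3,\ \dim \mathcal N_{a,b}).
$$
By Equation \ref{inf} and Theorem \ref{renorm}, the sets
$\mathcal N_{\ell_{k-1},\ell_k}$ are isometric for all $k$. Scaling both
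parameters does not change the dimension. So the dimension depends only
on the tail of the continued fraction expansion of $a/b$. By Serret's
theorem, irrationals in the same $PGL_2(\Z)$-orbit have a common tail.
\endproof

\section{References}

\noindent
[{\bf AKT}] R. Adler, B. Kitchens, and C. Tresser, {\it Dynamics of
non-ergodic piecewise affine maps of the torus\/}, Ergodic Theory Dynam.
Systems {\bf 21} (2001) 959--999.

\medskip\noindent
[{\bf H}] W. P. Hooper, {\it Renormalization of polygon exchange maps
arising from corner percolation\/}, Invent. Math. {\bf 191} (2013)
255--320.

\medskip\noindent
[{\bf M}] K. Murota, {\it Discrete Convex Analysis\/}, SIAM (2003).

\medskip\noindent
[{\bf P}] G. Pete, {\it Corner percolation on $\Z^2$ and the square root
of $17$\/}, Ann. Probab. {\bf 36} (2008) 1711--1747.

\medskip\noindent
[{\bf R}] G. Rauzy, {\it \'Echanges d'intervalles et transformations
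induites\/}, Acta Arith. {\bf 34} (1979) 315--328.

\medskip\noindent
[{\bf S1}] R. E. Schwartz, {\it Square turning maps and their
compactifications\/}, arXiv:1307.0646 (2013).

\medskip\noindent
[{\bf S2}] R. E. Schwartz, {\it The Octagonal PETs\/}, Math. Surveys and
Monographs {\bf 197}, Amer. Math. Soc. (2014).

\medskip\noindent
[{\bf S3}] R. E. Schwartz, {\it The octagonal PET I: Renormalization and
hyperbolic symmetry\/}, arXiv:1209.2390 (2012).

\medskip\noindent
[{\bf S4}] R. E. Schwartz, {\it Outer billiards on the Penrose kite:
Compactification and renormalization\/}, arXiv:1102.4635 (2011).

\medskip\noindent
[{\bf Sc}] K. Schmidt, {\it Cocycles on Ergodic Transformation Groups\/},
Macmillan of India (1977).

\medskip\noindent
[{\bf Ti}] \'A. Tim\'ar, {\it Boundary-connectivity via graph theory\/},
Proc. Amer. Math. Soc. {\bf 141} (2013) 475--480.

\medskip\noindent
[{\bf To}] J. F. Toland, {\it Duality in nonconvex optimization\/},
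J. Math. Anal. Appl. {\bf 66} (1978) 399--415.

\medskip\noindent
[{\bf Y}] R. Yi, {\it The triple lattice PETs\/}, arXiv:1610.03814 (2016).

\end{document}
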